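\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\numberwithin{equation}{section}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\gr}{gr}
\newcommand{\SL}{\mathbf{SL}}
\newcommand{\PGL}{\mathbf{PGL}}
\newcommand{\SO}{\mathbf{SO}}
\newcommand{\bmu}{\boldsymbol{\mu}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\kb}{{\overline{k}}}

\title[Classifying RDPs over nonclosed fields]{On the classification of rational double points over nonclosed fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
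We classify rational double points up to isomorphism, with explicit equations, over every perfect field and over every field of characteristic different from $2$. Over imperfect fields of characteristic $2$, we classify those with smooth minimal resolution and show that the others need an unbounded number of parameters. Over every field, we determine the quotients by finite linearly reductive subgroup schemes of $\SL_2$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}

\section{Introduction}

Over the complex numbers, a rational double point (RDP) is determined by its Dynkin diagram, and it is one of Klein's quotients of the plane by a finite subgroup of $\SL_2(\mathbb{C})$ \cite{Klein}. In 1977, Artin \cite{Artin} classified the RDPs over algebraically closed fields of positive characteristic, see also \cite{GK}. In characteristics $2$, $3$, and $5$, one diagram may belong to several singularities, which are denoted $D_N^r$ and $E_n^r$.

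Less is known over a nonclosed field $k$. Lipman \cite[\S24]{Lipman} found the possible dual graphs and the general shape of an equation for each of them. Normal forms for separably closed residue fields of characteristic $p>5$ can be found in \cite{CMPST}, and strong $F$-regularity for imperfect residue fields is characterized in \cite{KS}. Closest to this article is the work of Liedtke and Satriano \cite[Theorem 1.1]{LS}. They list equations for the quotients $\Aff^2_k/G$, where $k$ is perfect and $G\subset\SL_{2,k}$ is finite and linearly reductive. This leaves out imperfect fields, type $D$ in characteristic $2$, type $E$ in small characteristics, and some forms of type $A$.

Here, we drop both the quotient hypothesis and perfectness, and we decide when two equations define isomorphic singularities.

Let $k\subseteq k^s\subseteq\kb$ be a separable and an algebraic closure. An \emph{RDP over $k$} is a complete noetherian local $k$-algebra $R$ with residue field $k$ such that $R_\kb:=R\widehat{\otimes}_k\kb$ is a rational double point. Its \emph{geometric type} is Artin's symbol for $R_\kb$. We call $R$ \emph{smoothly resolvable} if its minimal resolution stays regular after base change to $R_\kb$. \emph{This is automatic if $k$ is perfect or of characteristic $\neq2,3$}, see Theorem \ref{thm:imperfect}.

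For each isomorphism class of \'etale quadratic $k$-algebras $L$, we fix a form
$$
q_L(s,t)=s^2+\alpha st+\beta t^2\qquad\text{with}\qquad L\cong k[s]/(q_L(s,1)).
$$
For each isomorphism class of \'etale cubic $k$-algebras $M$, we fix a binary cubic form $g_M$ whose zero scheme in $\PP^1_k$ is $\Spec M$. For the split algebras, we take $s(s+t)$ and $st(s+t)$. We set $\wp(\gamma):=\gamma^2+\gamma$.

\begin{Theorem}\label{thm:main}
Let $k$ be any field, of characteristic $p\geq0$. Up to isomorphism, the smoothly resolvable RDPs over $k$ are precisely the rings $k[[x,y,z]]/(f+h)$, where $f$ is one of
\begin{equation}\label{tab:f}
\begin{array}{lll}
\text{diagram} & f & \text{invariants}\\
\hline
A_1 & \text{a quadratic form }Q & \text{the smooth conic }Q=0\\
A_{n-1},\ n\geq3 & q_L(x,y)-cz^n & L,\ \ c\in k^\times/\Nm(L^\times)k^{\times n}\\
D_4 & z^2+g_M(x,y) & M\\
D_{2n},\ n\geq3 & z^2+y\,q_L(x,y^{n-1}) & L\\
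D_{2n+1},\ n\geq2 & q_L(z,y^n)+x^2y & L\\
E_6 & q_L(z,y^2)+x^3 & L\\
E_7 & z^2+x^3+xy^3 & \\
E_8 & z^2+x^3+y^5 &
\end{array}
\end{equation}
and where $h$ is either zero or one of the following, for the same diagram:
\begin{equation}\label{tab:h}
\begin{array}{clll}
p & \text{geometric type} & h & \text{further invariant}\\
\hline
5 & E_8^1 & axy^4 & a\in k^\times/k^{\times4}\\
\hline
3 & E_6^1,\ E_7^1,\ E_8^2 & ax^2y^2 & a\in k^\times/k^{\times2}\\
 & E_8^1 & ax^2y^3 & a\in k^\times/k^{\times8}\\
\hline
2 & D_4^1,\ E_6^1 & xyz & \\
 & D_N^{n-s},\ N\geq5 & axy^sz & a\in k^\times/k^{\times(2s-1)}\\
 & E_7^1 & ax^2yz & a\in k^\times/k^{\times7}\\
 & E_7^2 & ay^3z & a\in k^\times/k^{\times3}\\
 & E_8^1 & axy^3z & a\in k^\times/k^{\times13}\\
 & E_8^2 & axy^2z & a\in k^\times/k^{\times7}\\
 & E_8^3 & ay^3z+bxy^2z & (a,b)\in(k^\times\times k)/\!\sim\\
 & E_7^3,\ E_8^4 & xyz+by^3z & b\in k/\wp(k).
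\end{array}
\end{equation}
In the row for $D_N$, we have $n=\lfloor N/2\rfloor$ and $1\leq s\leq n-1$. The relation for $E_8^3$ is
$$
(a,b)\,\sim\,\bigl(t^3a,\ t^7(b+a\gamma^4+a^2\gamma)\bigr),\qquad t\in k^\times,\ \gamma\in k.
$$
Moreover:
\begin{itemize}
\item If $h=0$, then the geometric type has upper index $0$.
\item Two of these $k$-algebras are isomorphic if and only if they have the same geometric type and the same invariants in both tables.
\item The Galois group of $k$ acts on the Dynkin diagram as it does on the zeros of $q_L$ or $g_M$. Thus, in the notation of \cite{LS}, the dual graph over $k$ is $B_{\lfloor n/2\rfloor}$, $C_{N-1}$, $F_4$ for $A_{n-1}$, $D_N$, $E_6$ if $L$ is a field. For $D_4$, it is $C_3$ if $M$ has two factors and $G_2$ if $M$ is a field. Otherwise, it is the Dynkin diagram itself.
\end{itemize}
\end{Theorem}

The twists in \eqref{tab:h} cannot be seen on the dual graph. For example, over a finite field $\FF_q$ of characteristic $2$, there are $\gcd(13,q-1)$ forms of $E_8^1$, although the diagram $E_8$ has no symmetry.

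\subsection{Imperfect fields}
Inseparable twisting can change a singularity considerably, as Schr\"oer \cite{Schroeer} has shown for RDPs. The next result describes what Theorem \ref{thm:main} omits.

\begin{Theorem}\label{thm:imperfect}
Let $k$ be a field of characteristic $p\geq0$.
\begin{enumerate}
\item If $k$ is perfect or $p\neq2,3$, then every RDP over $k$ is smoothly resolvable.
\item Let $p=3$. For each purely inseparable cubic extension $K$ of $k$ in $\kb$, fix a generator $\theta$. The RDPs over $k$ that are not smoothly resolvable are precisely those given by
$$
z^2+x^3-\theta^3y^3+(\lambda_0y^2+\lambda_1xy+\lambda_2x^2)\,y^{m-2},\qquad m\in\{4,5\},
$$
with $\lambda_i\in k$ and $\lambda:=\lambda_0+\lambda_1\theta+\lambda_2\theta^2\neq0$. The geometric diagram is $E_6$ if $m=4$ and $E_8$ if $m=5$. A complete set of invariants is given by $m$, $K$, and $\lambda\in K^\times/k^{\times(2m-6)}$.
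\item Let $p=2$. If $k$ is imperfect, then some RDP over $k$ is not smoothly resolvable. For every $m\geq1$, there is an RDP of geometric type $D^0_{4m+2}$ over $\FF_2(t_1,\ldots,t_m)$ that is not defined over any subfield of transcendence degree less than $m$.
\end{enumerate}
\end{Theorem}

So, the classification is complete unless $k$ is imperfect of characteristic $2$. By (3), no table with a bounded number of parameters can cover all fields.

\subsection{Quotient singularities}
We also extend \cite[Theorem 1.1]{LS} to arbitrary fields and prove a converse. A treatment of such quotients over arbitrary fields is announced in \cite{LS} as work in preparation.

\begin{Theorem}\label{thm:quotient}
Let $k$ be any field, of characteristic $p\geq0$. Up to isomorphism, the surfaces $\Aff^2_k/G$ with $G\subset\SL_{2,k}$ non-trivial, finite, and linearly reductive are precisely the hypersurfaces $f=0$ from \eqref{tab:f} that satisfy
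$$
\begin{array}{c|c|c|c|c}
A_1 & A_{n-1} & D_N & E_6,\ E_7 & E_8\\
\hline
Q=xy-z^2 & c=1 & p\neq2 & p\neq2,3 & p\neq2,3,5.
\end{array}
$$
\end{Theorem}

For groups of order prime to $p$, the existence statement in types $D$ and $E$ is closely related to Bresciani's theorem \cite{Bresciani} that non-cyclic tame quotient surface singularities are of type R in the sense of \cite{BV}. Our proof writes down the group schemes.

\subsection{The weight filtration}
In small characteristic, there is no subgroup of $\SL_2$ whose normalizer could control the twists, as it does in \cite{LS}. We use a filtration instead. For a diagram $\Gamma$ of type $D$ or $E$, the polynomials \eqref{tab:f} are homogeneous of weight $d$ for the following weights:
\begin{equation}\label{tab:weights}
\begin{array}{c|cccc}
\Gamma & D_N & E_6 & E_7 & E_8\\
\hline
(w_x,w_y,w_z) & (N-2,2,N-1) & (4,3,6) & (6,4,9) & (10,6,15)\\
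d & 2N-2 & 12 & 18 & 30.
\end{array}
\end{equation}
A homogeneous polynomial of weight $d$ is \emph{of type $\Gamma$} if a graded change of variables over $\kb$ takes it to a non-zero multiple of the polynomial in \eqref{tab:f}. A power series is \emph{adapted of type $\Gamma$} if its part of lowest weight is of type $\Gamma$.

\begin{Theorem}\label{thm:filtration}
Let $k$ be a field and let $\Gamma$ be of type $D$ or $E$.
\begin{enumerate}
\item Let $F,F'$ be adapted of type $\Gamma$. If $F'=u\,\phi(F)$ for a unit $u$ and a $k$-automorphism $\phi$ of $k[[x,y,z]]$, then $\phi$ preserves the weight filtration.
\item Every smoothly resolvable RDP over $k$ with geometric diagram $\Gamma$ has an adapted equation of type $\Gamma$.
\end{enumerate}
\end{Theorem}

We then simplify adapted equations weight by weight. This method is due to Arnol'd \cite{Arnold}, see \cite{BGM} for positive characteristic. The additional work lies in showing that the remaining coefficients are invariants.

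\subsection{Outlook}
Over imperfect fields of characteristic $2$, we do not classify the RDPs that fail to be smoothly resolvable. Also, Lipman's notion of RDP over an imperfect field includes rings that are no longer RDPs over $\kb$, and we do not consider these.

\tableofcontents

\section{Descending the weight filtration: Theorem \ref{thm:filtration}}

We set $P:=k[[x,y,z]]$ and denote its maximal ideal by $\mm$. By faithful flatness, an RDP over $k$ is normal and of the form $P/(F)$. We have $P/(F)\cong P/(F')$ if and only if $F$ and $F'$ are \emph{equivalent}, that is, $F'=u\,\phi(F)$ for a unit $u$ and a $k$-automorphism $\phi$. In this situation, we write
$$
X:=\phi(x),\qquad Y:=\phi(y),\qquad Z:=\phi(z).
$$
The Tjurina ideal $J(F):=(F,F_x,F_y,F_z)$ satisfies $J(F')=\phi(J(F))$.

We will use Artin's classification \cite[\S3]{Artin} in the following form, which differs from his only by graded changes of variables. \emph{Every RDP over $\kb$ is given by exactly one of the equations of Theorem \ref{thm:main} with $Q=xy-z^2$, with $L$ and $M$ split, and with $a=c=1$ and $b=0$. Each of these is an RDP of the indicated type.} We call them \emph{Artin's equations}.

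If $K/k$ is separable, then $R\to R_K$ is a regular homomorphism, and so the minimal resolution commutes with this base change. Thus, RDPs over perfect fields are smoothly resolvable. Since Artin's equations are defined over the prime field, an RDP that is given over $k^s$ by one of them is also smoothly resolvable.

\begin{proof}[Proof of Theorem \ref{thm:filtration}, assertion (1)]
Let $\wt$ denote the lowest weight occurring in a power series. Since $w_y$ is the smallest weight, and since the same argument applies to $\phi^{-1}$, it suffices to show $\wt X\geq w_x$ and $\wt Z\geq w_z$.

The quadratic parts of $F$ and $F'$ are non-zero multiples of $z^2$, so $Z\in k^\times z+\mm^2$. This settles the case $D_4$. Setting $z=0$, we also see:
\begin{equation}\label{eq:cubic}
\parbox{0.8\textwidth}{the linear parts of $X(x,y,0)$ and $Y(x,y,0)$ transform the cubic part of $u(0)F(x,y,0)$ into that of $F'(x,y,0)$.}
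\end{equation}
This holds whenever both quadratic parts are non-zero multiples of $z^2$.

If $\Gamma\neq D_4$, then $x$ is the unique repeated factor of both cubic forms. Hence, $X\in(x,z)+\mm^2$. Let $\xi,\eta,\zeta\in k[[y]]$ be obtained from $X,Y,Z$ by setting $x=z=0$. Then $\xi,\zeta\in(y^2)$, the series $\eta$ has order $1$, and
\begin{equation}\label{eq:arc}
\wt F(\xi,\eta,\zeta)\,=\,\wt F'(0,y,0)\,\geq\,d.
\end{equation}
A monomial that is not a power of $y$ has weight at least $w_x$, and it has weight at least $w_z$ unless it equals $x$. It therefore remains to show $\wt\xi\geq w_x$ and $\wt\zeta\geq w_z$.

For $E_6$, this follows from $\xi,\zeta\in(y^2)$. For $E_7$ and $E_8$, we only have to exclude that $\zeta$ has order $2$. Every monomial $x^iy^jz^l\neq z^2$ of $F$ satisfies $2i+j+2l\geq5$. So, $F(\xi,\eta,\zeta)$ would have weight $4w_y<d$, contradicting \eqref{eq:arc}.

For $D_N$ with $N\geq5$, set $\mu:=\min(\wt\xi+1,\wt\zeta)\geq4$ and suppose $\mu<N-1$. For a monomial $x^iy^jz^l$ of $F$, we have
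$$
\wt(\xi^i\eta^j\zeta^l)\,\geq\,2\mu+\delta(\mu),\qquad \delta(\mu):=\mu(i+l-2)-i+2j.
$$
Since $F$ is adapted, $\delta(N-1)\geq0$. If $i+l\leq1$, then $\delta(\mu)>\delta(N-1)\geq0$. If $i+l\geq3$, then $\delta(\mu)\geq3(i+l)-8>0$. If $i+l=2$, then $\delta(\mu)=2j-i\geq0$, with equality only for $z^2$ and $x^2y$. Both of these occur in $F$. The weights of $\zeta^2$ and $\xi^2\eta$ have minimum $2\mu$. They are distinct because, when finite, they are $0$ and $2$ modulo $4$. Hence, $\wt F(\xi,\eta,\zeta)=2\mu<d$, contradicting \eqref{eq:arc}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:filtration}, assertion (2)]
Present $R_\kb$ by Artin's equation $f+h$, and let $\overline{I}_j\subseteq R_\kb$ be the image of the ideal of series of weight at least $j$. The associated graded ring is the domain $\kb[x,y,z]/(f)$. Thus, this filtration is given by the order of vanishing along the exceptional curve $\{f=0\}$ of the weighted blow-up.

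The weights have no common factor and this curve is not a coordinate line, so the ambient weighted blow-up is smooth at its generic point. By adjunction, its discrepancy is $w_x+w_y+w_z-1-d=0$. Hence, it is one of the exceptional curves of the minimal resolution of $R_\kb$.

Let $W\to\Spec R$ be the minimal resolution. By assumption, $W_\kb$ is a resolution of $R_\kb$. It therefore contains a smooth rational curve $C$ with $C^2<0$ and
$$
\overline{I}_j\,=\,H^0\bigl(W_\kb,\mathcal{O}(-jC)\bigr).
$$
Consider the Hilbert scheme of the closed fiber of $W$. Its tangent space at $[C]$ embeds into $H^0(C,\mathcal{O}_C(C))=0$. So, it is \'etale over $k$ at this point, and $C$ is defined over $k^s$. By flat base change, so are the $\overline{I}_j$.

An element $\sigma\in\Aut(\kb/k)$ acts on $R_\kb$ in two ways: through the $k$-structure $R$, and on the coefficients in Artin's presentation. The second action preserves $\overline{I}_j$. The two differ by a $\kb$-automorphism, which preserves $\overline{I}_j$ by assertion (1). Since $\overline{I}_j\supseteq\mm^jR_\kb$, Galois descent for subspaces of $(R/\mm^jR)\otimes_kk^s$ shows that the filtration descends to $R$.

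Now, $\gr R$ is a graded $k$-form of $\kb[x,y,z]/(f)$. Minimal generators and relations are compatible with field extensions. Hence, $\gr R\cong k[x,y,z]/(f')$ with the same weights and with $f'$ of type $\Gamma$. Lifting the generators gives a filtered map $P\to R$ that is surjective on each step of the filtration. So, $f'$ lifts to an element $F$ of the kernel. The map $P/(F)\to R$ induces an isomorphism of graded rings and is thus an isomorphism.
\end{proof}

\section{Twisted forms of the homogeneous equations}

In this section, $\Gamma$ is of type $D$ or $E$. We call an equivalence $(u,\phi)$ \emph{graded} if $u\in k^\times$ and $\phi$ preserves the grading. An example is the scaling
$$
\rho_t\,:\,(x,y,z)\,\mapsto\,(t^{w_x}x,\,t^{w_y}y,\,t^{w_z}z),\qquad t\in k^\times.
$$
For $D_{2n}$ with $n\geq3$, for $D_{2n+1}$, and for $E_6$, the polynomial $f$ from \eqref{tab:f} is fixed by the involution $\iota$ given respectively by
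$$
x\mapsto-x-\alpha y^{n-1},\qquad z\mapsto-z-\alpha y^n,\qquad z\mapsto-z-\alpha y^2.
$$
For $E_7$ and $E_8$, we let $\iota$ be the identity.

\begin{Proposition}\label{prop:graded}
Every polynomial of type $\Gamma$ over $k$ is graded equivalent to exactly one $f$ from \eqref{tab:f}. If $\Gamma\neq D_4$, then every graded automorphism that preserves the ideal $(f)$ is of the form $\rho_t$ or $\rho_t\iota$.
\end{Proposition}

\begin{proof}
A polynomial of type $D_4$ has the form $Az^2+g(x,y)$ with $A\neq0$ and $g$ a separable cubic form. Rescaling the variables multiplies $z^2/y^3$ by an arbitrary element of $k^\times$. So, the classes correspond to the $\PGL_2(k)$-orbits of \'etale subschemes of degree $3$ of $\PP^1_k$. An isomorphism between two such subschemes extends uniquely to $\PP^1$ over $k^s$, and hence over $k$. This proves the claim for $D_4$.

For $D_{2n}$ with $n\geq3$, for $D_{2n+1}$, and for $E_6$, listing the monomials of weight $d$ shows that a polynomial of type $\Gamma$ has the form
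$$
Az^2+By\,q(x,y^{n-1}),\qquad Aq(z,y^n)+Bx^2y,\qquad Aq(z,y^2)+Bx^3,
$$
where $A,B\in k^\times$ and $q(s,1)$ is monic and separable of degree $2$. A graded automorphism rescales the variables and adds a multiple of the second argument of $q$ to the first. It thus acts on the ratio $s$ of the two arguments by an affine substitution, and every affine substitution occurs. Two ideals $(q(s,1))$ are related by such a substitution if and only if they define isomorphic algebras. The only substitutions that preserve $(q_L(s,1))$ are the identity and the one induced by $\iota$.

We may therefore assume $q=q_L$, and it remains to consider diagonal automorphisms that fix $s$. For $E_7$ and $E_8$, the monomials of weight $d$ are those of $f$, and all graded automorphisms are diagonal. The following pairs are bases of the lattice of Laurent monomials of weight $0$:
$$
\begin{array}{c|c|c|c|c}
D_{2n} & D_{2n+1} & E_6 & E_7 & E_8\\
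\hline
s=x/y^{n-1} & s=z/y^n & s=z/y^2 & z^2/x^3 & z^2/x^3\\
z^2/y^{2n-1} & x^2/y^{2n-1} & x^3/y^4 & y^3/x^2 & y^5/x^3.
\end{array}
$$
Indeed, the cross product of the two exponent vectors is $\pm(w_x,w_y,w_z)$, which is primitive. Hence, diagonal automorphisms rescale the two members of a pair by arbitrary independent elements of $k^\times$, and those that fix both are the $\rho_t$. The first fact allows us to normalize the remaining coefficients, and the second gives the stabilizer.
\end{proof}

\section{Terms of higher weight}

We fix $f$ of type $D$ or $E$ from \eqref{tab:f} and set $T:=P/J(f)$, which is a graded ring. The \emph{excess} of a homogeneous element is its weight minus $d$.

\begin{Lemma}\label{lem:basis}
The part of $T$ of positive excess has the following basis, and it is zero in all other cases.
$$
\begin{array}{ccll}
p & \Gamma & \text{basis} & \text{excess}\\
\hline
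2 & D_N & xy^sz,\ \ 1\leq s<\lfloor N/2\rfloor & 2s-1\\
 & E_6 & xyz & 1\\
 & E_7 & xyz,\ y^3z,\ x^2yz & 1,3,7\\
 & E_8 & xyz,\ y^3z,\ xy^2z,\ xy^3z & 1,3,7,13\\
3 & E_6,\ E_7 & x^2y^2 & 2\\
 & E_8 & x^2y^2,\ x^2y^3 & 2,8\\
5 & E_8 & xy^4 & 4
\end{array}
$$
\end{Lemma}

\begin{proof}
Note that $\alpha^2-4\beta\neq0$ and that, for $p=2$, the partial derivatives of $g_M(x,y)$ span $\langle x^2,y^2\rangle$. We find that $J(f)$ equals
$$
\begin{array}{cll}
p=2: & (y^n,\,z^2,\,x^2+n\alpha xy^{n-1}) & \text{for }D_{2n},\ n\geq3,\\
 & (y^n,\,z^2,\,x^2+n\alpha zy^{n-1}) & \text{for }D_{2n+1},\\
 & (x^2,\,y^2,\,z^2) & \text{for }D_4,\ E_6,\\
 & (x^2+y^3,\,xy^2,\,z^2),\quad(x^2,\,y^4,\,z^2) & \text{for }E_7,\ E_8,\\
p=3: & (x^3,\,y^3,\,2z+\alpha y^2),\quad(x^3,\,y^3,\,z),\quad(x^3,\,y^4,\,z) & \text{for }E_6,\ E_7,\ E_8,\\
p=5: & (x^2,\,y^5,\,z) & \text{for }E_8.
\end{array}
$$
The bases can be read off from this.

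In the other cases, we may work over $\kb$ and complete the square. For $z^2+x^2y+y^{N-1}$, the ring $T$ is spanned by $x$ and the $y^i$ with $i\leq N-2$. For $E_6$, $E_7$, $E_8$, the ideals are $(x^2,y^3,z)$, $(3x^2+y^3,xy^2,z)$, $(x^2,y^4,z)$. Each time, $T$ vanishes in weights greater than $d-2$.
\end{proof}

We write $m_e$ for the basis monomial of excess $e$. In every case, $p\nmid e$. For split $f$, Artin's equations with diagram $\Gamma$ are exactly $f$ and the $f+m_e$.

An equivalence $(u,\phi)$ is \emph{strict} if $u\in1+\mm$ and $\phi$ changes each variable by terms of strictly higher weight. In the rest of this section, $F$ is a series whose part of lowest weight is $f$.

\begin{Lemma}\label{lem:reduction}
\begin{enumerate}
\item There are polynomials $\nu_e$ over $k$ in finitely many coefficients of $F$ such that, over every extension field of $k$, the series $F$ is strictly equivalent to $f+\sum_e\nu_e(F)m_e$. If $F-f$ has no terms of excess less than $e$, then $\nu_j(F)=0$ for $j<e$, and $\nu_e(F)m_e$ is the class in $T$ of the part of $F$ of excess $e$.
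\item Let $e$ be minimal with $a:=\nu_e(F)\neq0$. Then $F$ is strictly equivalent to $f+am_e$, except possibly if $p=2$ and
\begin{equation}\label{eq:exceptional}
(\Gamma,e)\,=\,(E_7,1),\quad(E_8,1),\quad(E_8,3).
\end{equation}
In these cases, it is strictly equivalent to $f+am_e+bm_{e'}$ for some $b\in k$, where $e'=3,3,7$, respectively.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) For $j=1,2,\ldots$ in turn, write the part of excess $j$ as
$$
\nu_jm_j+h_0f+h_1f_x+h_2f_y+h_3f_z,
$$
omitting the first term if there is no $m_j$. We choose $\nu_j$ and the homogeneous polynomials $h_i$ by $k$-linear maps that are fixed in advance. Substitute $(x-h_1,y-h_2,z-h_3)$ for $(x,y,z)$ and multiply by $1-h_0$. This replaces the part of excess $j$ by $\nu_jm_j$ and leaves the lower parts unchanged. The process converges and has the stated properties.

(2) Start with $f+am_e+\ldots$, let $j>e$, and let $g$ be homogeneous of weight $j-e$. Multiply $x,y,z$ by $(1+g)^{w_x},(1+g)^{w_y},(1+g)^{w_z}$ and divide the series by $(1+g)^d$. This multiplies the part of excess $l$ by $(1+g)^l$. So, it adds $eag\,m_e$ in excess $j$ and changes nothing below.

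Since $ea\neq0$, we can combine this with the step in (1) to remove every term of excess $j$ whose class lies in the ideal $m_eT$. We do so for $j=e+1,e+2,\ldots$, and this converges. By Lemma \ref{lem:basis}, and since $x^2yz=y\cdot y^3z$ in $T$ for $E_7$, the only $m_j$ with $j>e$ outside $m_eT$ are the three $m_{e'}$.
\end{proof}

The next result determines how far $b$ can be changed.

\begin{Lemma}\label{lem:exceptional}
In the cases \eqref{eq:exceptional}, let $a\in k^\times$ and $b,b'\in k$. Then $f+am_e+bm_{e'}$ and $f+am_e+b'm_{e'}$ are strictly equivalent if and only if there is a $\gamma\in k$ with
$$
b'-b\,=\,\begin{cases}a\gamma^2+a^2\gamma & \text{if }e=1,\\ a\gamma^4+a^2\gamma & \text{if }e=3.\end{cases}
$$
\end{Lemma}

\begin{proof}
By the previous proof, terms of excess greater than $e'$ can be removed without changing the others, so we compute modulo such terms. In each case, we apply the most general strict equivalence to the first series and ask that the change $\Delta$ be $(b'-b)m_{e'}$. Dots stand for terms whose weight is too high to contribute. The unit contributes only in the last case.

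For $(E_7,1)$, the substitution is
$$
x\mapsto x+\xi_2y^2+\xi_3z+\ldots,\qquad y\mapsto y+\eta_2x+\ldots,\qquad z\mapsto z+\gamma xy+\ldots,
$$
and we find
$$
\Delta=(\gamma^2+a\gamma+\xi_2+\eta_2)x^2y^2+\xi_2y^5+(\xi_3+a\eta_2)x^2z+(\xi_3+a\xi_2)y^3z.
$$
The first three coefficients vanish if and only if $\xi_2=0$, $\eta_2=\gamma^2+a\gamma$, and $\xi_3=a\eta_2$. The last one is then $a\gamma^2+a^2\gamma$.

For $(E_8,1)$, the substitution is $x\mapsto x+\xi_2y^2+\ldots$, $y\mapsto y+\ldots$, $z\mapsto z+\gamma xy+\ldots$, and
$$
\Delta=(\gamma^2+a\gamma+\xi_2)x^2y^2+a\xi_2y^3z.
$$
This gives the same result.

For $(E_8,3)$, the unit is $1+\delta y+\ldots$ and the substitution is
\begin{gather*}
x\mapsto x+\xi_2y^2+\xi_5z+\xi_6xy+\ldots,\qquad y\mapsto y+\eta_4x+\eta_6y^2+\ldots,\\
z\mapsto z+\gamma xy+\zeta_3y^3+\ldots.
\end{gather*}
We find
\begin{align*}
\Delta={}&(\gamma^2+\xi_2)x^2y^2+(\eta_4+\xi_2^2+a\gamma)xy^4+\xi_5x^2z+\delta yz^2+(\xi_6+\delta)x^3y\\
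&+(\eta_6+\xi_2^3+\zeta_3^2+a\zeta_3+\delta)y^6+a\eta_4\,xy^2z.
\end{align*}
The first two coefficients vanish if and only if $\xi_2=\gamma^2$ and $\eta_4=\gamma^4+a\gamma$. The next four vanish for suitable $\xi_5,\delta,\xi_6,\eta_6$. The last one is then $a\gamma^4+a^2\gamma$.
\end{proof}

The leading coefficient $a$, on the other hand, cannot be changed by a strict equivalence.

\begin{Proposition}\label{prop:leading}
Let $e$ be minimal with $\nu_e(F)\neq0$. If there is no such $e$, set $e:=\infty$ and $m_\infty:=0$.
\begin{enumerate}
\item Over $k^s$, the series $F$ is equivalent to Artin's equation $f^{\rm split}+m_e$. In particular, every adapted series defines a smoothly resolvable RDP.
\item If $e<\infty$ and $F'$ is strictly equivalent to $F$, then $\nu_e(F')=\nu_e(F)$.
\end{enumerate}
\end{Proposition}

\begin{proof}
(1) We may assume $F=f+\sum_{j\geq e}\nu_j(F)m_j$. Over $k^s$, Proposition \ref{prop:graded} gives a graded equivalence from $f$ to $f^{\rm split}$. It identifies the graded Tjurina algebras, so it does not change $e$. We now apply Lemma \ref{lem:reduction}(2). The polynomials in $\gamma$ in Lemma \ref{lem:exceptional} are separable, so we can achieve $b=0$. Since $p\nmid e$, a scaling $\rho_t$ achieves $a=1$. The last claim follows since, by Proposition \ref{prop:graded}, every adapted series is equivalent to one whose lowest part is in \eqref{tab:f}.

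(2) Artin's equations are pairwise inequivalent over $\kb$. So, by (1), the number $e$ is the same for all series that are strictly equivalent to $F$ over $\kb$. Consider the function
$$
(u,\phi)\,\mapsto\,\nu_e\bigl(u\,\phi(F)\bigr)
$$
on the set of strict equivalences over $\kb$. It is a polynomial in finitely many coefficients of $u-1$, $X-x$, $Y-y$, and $Z-z$, and these coefficients range over a full affine space. As we just saw, it has no zero. Hence, it is constant.
\end{proof}

\section{Equations and invariants of RDPs: Theorem \ref{thm:main}}\label{sec:main}

\subsection{Type $A_1$}
Let $P/(F)$ be any RDP of geometric type $A_1$. The quadratic part $Q$ of $F$ defines a smooth conic. We have $J(Q)\supseteq\mm^2$, as one checks over $\kb$. So, the procedure of Lemma \ref{lem:reduction}(1), with all weights equal to $1$, shows that $F$ is equivalent to $Q$.

The conic is an invariant, being the projectivized tangent cone. It determines $Q$ up to equivalence because its plane embedding is anticanonical. Finally, every smooth conic becomes $xy=z^2$ over $k^s$, so its cone is a smoothly resolvable RDP.

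\subsection{Type $A_{n-1}$ for $n\geq3$}
Let $P/(F)$ be any RDP of this geometric type. The quadratic part of $F$ is geometrically $xy$. Hence, its polar form has a one-dimensional radical, on which it vanishes. We take this radical as the $z$-axis. A non-degenerate binary form is similar to a norm form, so we may assume that the quadratic part is $q_L(x,y)$.

The Hessian of $q_L$ is invertible, so we can solve $F_x=F_y=0$ for $x$ and $y$ as series in $z$. After translating by this solution,
$$
F\,\in\,q_L(x,y)+H(z)+\mm\cdot(x,y)^2,
$$
where $H\neq0$ because the singularity is isolated. Multiplying by an element of $1+zk[[z]]$ turns $H$ into a single term $-cz^m$. The partial derivatives of $q_L$ generate $(x,y)$. So, we can remove the remaining terms successively by adding elements of $\mm\cdot(x,y)$ to $x$ and $y$. We arrive at $q_L(x,y)-cz^m$. Every such equation becomes $xy-z^m$ over $k^s$. Hence, it defines a smoothly resolvable RDP, and $m=n$.

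Multiplying by elements of $L^\times$ on the $(x,y)$-plane and rescaling $z$, we can change $c$ by any element of $\Nm(L^\times)k^{\times n}$. Conversely, suppose that
$$
F':=q_{L'}(x,y)-c'z^n\,=\,u\cdot\bigl(q_L(X,Y)-cZ^n\bigr).
$$
The quadratic parts show $L'\cong L$ and $u(0)\in\Nm(L^\times)$. Since $X,Y\in J(F')\subseteq(x,y,z^{n-1})$, the series $q_L(X,Y)$ vanishes to order at least $2n-2>n$ along the $z$-axis. Comparing coefficients of $z^n$ gives $c'\in u(0)\,c\,k^{\times n}$.

\subsection{Types $D$ and $E$}
By Proposition \ref{prop:leading}(1), every listed equation defines a smoothly resolvable RDP of the stated geometric type. Conversely, by Theorem \ref{thm:filtration}(2), Proposition \ref{prop:graded}, and Lemma \ref{lem:reduction}, every smoothly resolvable RDP has an equation $f$ or $f+am_e$ or, in the cases \eqref{eq:exceptional}, $f+am_e+bm_{e'}$. The graded equivalence $(t^{-d},\rho_t)$ acts by
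\begin{equation}\label{eq:scaling}
(a,b)\,\mapsto\,(t^ea,\,t^{e'}b).
\end{equation}
In particular, we may take $a=1$ if $e=1$. This gives the equations in \eqref{tab:h}. By \eqref{eq:scaling} and Lemma \ref{lem:exceptional}, equations with the same invariants are equivalent.

Now let $F=f+h$ and $F'=f'+h'$ be equivalent equations from the list. They have the same geometric type, hence the same $\Gamma$ and $e$. By Theorem \ref{thm:filtration}(1), the equivalence is a graded equivalence followed by a strict one. The graded one takes $f$ to $f'$, so $f=f'$ by Proposition \ref{prop:graded}. If $h=0$ or $\Gamma=D_4$, then we are done.

Otherwise, the graded equivalence is $(t^{-d},\rho_t)$ or $(t^{-d},\rho_t\iota)$. We claim that $\iota$ fixes the class of $m_e$ in $T$. If $p=2$, this holds because $\iota$ acts as an involution on the line spanned by this class. If $p\neq2$ and $\iota$ is non-trivial, then $\Gamma=E_6$ and $\iota$ fixes $m_e=x^2y^2$. Proposition \ref{prop:leading}(2) now gives $a'=t^ea$.

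In the cases \eqref{eq:exceptional}, the involution $\iota$ is trivial. So, $f+a'm_e+t^{e'}bm_{e'}$ is strictly equivalent to $F'$, and Lemma \ref{lem:exceptional} applies. For $E_8^3$, it gives $(a,b)\sim(a',b')$ after replacing $\gamma$ by $t\gamma$. For $E_7^3$ and $E_8^4$, we have $a=a'=t=1$, and it gives $b'-b\in\wp(k)$.

\subsection{The dual graphs}
For $A_{n-1}$, the first blow-up extracts the two end curves of the chain, which are the lines $q_L=0$. For $D_4$, the first blow-up has three $A_1$-points at the zeros of $g_M$, and these give the three end curves.

In the other cases, we blow up by substituting $(xy,y,zy)$ for $(x,y,z)$ and dividing by $y^2$. This lowers $D_N$ to $D_{N-2}$ and keeps $q_L$. Repeating it, we reach either $D_4$ with cubic form $y\,q_L(x,y)$, or $A_3$ with tangent cone $q_L(z,y)$. Likewise, $E_6$ leads to $A_5$ with tangent cone $q_L(z,y)$. So, the zeros of $q_L$ always correspond to two curves that are swapped by the symmetry of the diagram. This completes the proof of Theorem \ref{thm:main}.\qed

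\section{Inseparable twists: Theorem \ref{thm:imperfect}}

We have already seen that an RDP is smoothly resolvable if $k$ is perfect, if it is of type $A$, or if it has an adapted equation.

\subsection{Characteristic $p\neq2$}\label{subsec:odd}
Let $R$ be of geometric type $D$ or $E$. Completing the square, we find an equation $F=z^2+g(x,y)$ with $g=g_3+g_4+\ldots$, where $g_j$ is a form of degree $j$. By \eqref{eq:cubic} and Artin's list, $g_3\neq0$. If $g_3$ is separable, then $F$ is adapted of type $D_4$. Suppose that $g_3$ has a repeated factor over $k$. After a linear change of variables, there are two cases.

First, let $g_3=x^2y$. Applying the implicit function theorem to $y^{-2}g_x(xy,y)$, we find $\psi\in y^2k[[y]]$ with $g_x(\psi,y)=0$. After the substitution $x\mapsto x+\psi$, we have $g\in H(y)+x^2(y+\mm^2)$. Here, $H\neq0$ because the singularity is isolated. If $H$ has order $N-1$, then $F$ is adapted of type $D_N$.

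Second, let $g_3=cx^3$. If one of $y^4$, $xy^3$, $y^5$ occurs in $g$, then $F$ is adapted of type $E_6$, $E_7$, or $E_8$, according to the first one that occurs. If none occurs, then the blow-up has a singular point $z^2+y^{-2}g(xy,y)$ with $y^{-2}g(xy,y)\in\mm^4$. This is not an RDP, whereas the blow-up of an RDP has at worst RDPs \cite[\S24]{Lipman}. So, this last case is impossible.

It remains that $g_3$ is square-free over $k$ but not separable. Then $p=3$, and $g_3$ is irreducible and purely inseparable. This proves assertion (1).

\subsection{Characteristic $3$}
We continue with the remaining case. The cubic form of an adapted series is separable or has a repeated factor over $k$. So, by \eqref{eq:cubic} and Theorem \ref{thm:filtration}(2), the ring $R$ is not smoothly resolvable.

Let $K=k(\theta)$ be the residue field of the point $g_3=0$ of $\PP^1_k$. The group $\PGL_2(k)$ acts simply transitively on $K\setminus k$. Indeed, $1,\theta,\theta',\theta\theta'$ are linearly dependent for every $\theta'\in K$, while $1,\theta,\theta^2$ are independent. After a linear change and a rescaling, we may thus assume $g_3=x^3-\theta^3y^3$. For $j\geq2$, evaluation at $(\theta,1)$ identifies the forms of degree $j$ modulo $g_3$ with $K$.

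\subsubsection*{Normal forms}
Units with constant term $1$ are squares, so we may multiply $g$ by such a unit. In this way, we can change any $g_j$ with $j>3$ by a multiple of $g_3$ without affecting lower terms. If we could achieve $g_4=g_5=0$, then over $\kb$ we would be in the impossible case of \S\ref{subsec:odd}. Hence, we may assume
$$
g=g_3+g_m+\ldots,\qquad m\in\{4,5\},\qquad\lambda:=g_m(\theta,1)\neq0,
$$
with $g_m$ as in the theorem. Conversely, in the coordinates $x-\theta y,y,z$ over $\kb$, every such $z^2+g$ is adapted of type $E_6$ if $m=4$ and of type $E_8$ if $m=5$. So, it defines an RDP.

We now remove $g_{m+j}$ for $j=1,2,\ldots$ in turn. Given $\mu\in K$, choose forms $A,B$ of degree $j+1$ with values $\theta\mu,\mu$ at $(\theta,1)$, and substitute $(x+A,y+B)$ for $(x,y)$. This changes $g_3$ by $A^3-\theta^3B^3$, which has degree $3j+3\geq m+j$ and vanishes at $(\theta,1)$. It changes $g_m$ in degree $m+j$ by $A\,\partial_xg_m+B\,\partial_yg_m$, whose value at $(\theta,1)$ is $m\lambda\mu$ by Euler's identity. Since $m\lambda\neq0$, we can make $g_{m+j}$ divisible by $g_3$, and then remove it by a unit.

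\subsubsection*{Invariants}
Suppose that $F'=z^2+g_3'+g_{m'}'$ equals $u\,\phi(z^2+g_3+g_m)$, with both series in normal form. Then $m=m'$ by the geometric type. By \eqref{eq:cubic}, we have $K=K'$, so $g_3'=g_3$. By simple transitivity, there are $s,c\in k^\times$ with
$$
(X,Y)\equiv(sx,sy)\ \bmod (z)+\mm^2,\qquad Z\equiv cz\ \bmod\mm^2.
$$
Moreover, $u(0)c^2=u(0)s^3=1$, so $s=\tau^2$ for $\tau:=c/s$.

The partial derivatives of $g_3$ vanish, so $Z\in J(F')\subseteq(z)+\mm^3$. Now set $z=0$ and compute modulo $\mm^6$. Then $Z^2\equiv0$, and $g_3(X,Y)\equiv s^3g_3$ because $g_3$ is additive. Comparing terms of degree $m$, we obtain $g_m'\equiv u(0)s^mg_m$ modulo $g_3$. This means $\lambda'=\tau^{2m-6}\lambda$. Conversely, every $\tau\in k^\times$ is realized by the scaling $(\tau^2x,\tau^2y,\tau^3z)$. This proves assertion (2).

\subsection{Characteristic $2$}
For $t_1,\ldots,t_m\in k$ and $n:=2m+1$, consider
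$$
F\,:=\,z^2+x^2y+xy^n+\sum_{i=1}^mt_iy^{2i}.
$$
Over $\kb$, the sum can be absorbed into $z^2$, so $F$ defines an RDP of geometric type $D^0_{2n}$. If $t_1$ is not a square, then the quadratic part $z^2+t_1y^2$ is irreducible. So, $F$ is not equivalent to an adapted series, and the RDP is not smoothly resolvable.

Now let $k=\FF_2(t_1,\ldots,t_m)$ with independent $t_i$. We argue with derivations, in the spirit of the lower bound for essential dimension in \cite{TV}. Suppose that $F=u\,\phi(F_0)$, where $F_0$ has coefficients in a subfield $k_0$. Let $\partial$ be a $k_0$-linear derivation of $k$, acting on $P$ through the coefficients. By the chain rule,
$$
\sum_{i=1}^m\partial(t_i)\,y^{2i}\,=\,\partial F\,\in\,\phi(J(F_0))\,=\,J(F)\,=\,(F,\ y^n,\ x^2+xy^{n-1}).
$$
The ring $P/J(F)$ is free over $k[y]/(y^n)$ with basis $1,x,z,xz$. Since $2m<n$, we get $\partial(t_i)=0$ for all $i$, and so $\partial=0$. Thus, $\Omega_{k/k_0}=0$, and the finitely generated extension $k/k_0$ is algebraic. This proves assertion (3).\qed

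\section{Quotient singularities: Theorem \ref{thm:quotient}}

In this section, $u,v$ are coordinates on $\Aff^2_k$.

\subsection{The conditions are necessary}
By \cite[Theorem 3.8]{Hashimoto}, the group scheme $G_\kb$ is conjugate to $\bmu_n$ or to a binary dihedral ($p\neq2$), tetrahedral or octahedral ($p\neq2,3$), or icosahedral ($p\neq2,3,5$) group scheme. Except for $\bmu_n$, its invariant ring is generated by three forms whose degrees are twice the weights \eqref{tab:weights}, with one relation of the corresponding type $D$ or $E$, see for example \cite[\S6]{LS}. Taking invariants commutes with field extensions. So, $k[u,v]^G$ is a graded hypersurface of the same type, and Proposition \ref{prop:graded} applies.

For $\bmu_n$, the ring $k[u,v]^G$ is a graded form of $\kb[x,y,z]/(xy-z^n)$, with degrees $(n,n,2)$. The image of a non-zero vector is a $k$-point of $\Aff^2_k/G$ other than the origin. If $n=2$, we thus obtain the cone over a smooth conic with a rational point.

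If $n\geq3$, then the relation is $q(x,y)+\ell(x,y)z^{n/2}+c'z^n$, with $q$ non-degenerate and with a linear form $\ell$ that is present only for even $n$. Translating $x,y$ by multiples of $z^{n/2}$ removes $\ell$, and we arrive at $q_L(x,y)=cz^n$. A rational point with $z\neq0$ shows that the class of $c$ is trivial. A non-zero rational point with $z=0$ shows that $L$ is split, and then the class of $c$ is trivial as well.

It remains to construct the group schemes.

\subsection{Type $A$}
Let $G$ be the $n$-torsion of the norm-one torus of $L$, acting on the plane $L$. Over $\kb$, this is $\bmu_n$. The invariants of $w\in L$ are generated by the two coordinates $x,y$ of $w^n$ and by $z=\Nm(w)$. In a suitable basis of $L$, they satisfy $q_L(x,y)=z^n$. For $n=2$ and split $L$, this also gives $A_1$.

\subsection{Type $D_N$ for $N\geq5$}
Let $m:=N-2$ and $c\in k^\times$. Let $G$ be the union of $\bmu_{2m}$ and the scheme of matrices
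$$
\begin{bmatrix}0&b\\-b^{-1}&0\end{bmatrix},\qquad b^{2m}=c.
$$
This is an extension of $\mathbb{Z}/2$ by $\bmu_{2m}$, so it is linearly reductive for $p\neq2$. The group $\mathbb{Z}/2$ acts on $k[u^{2m},v^{2m},uv]$ by swapping $u^{2m}$ and $cv^{2m}$ and by negating $uv$. The invariants are generated by
$$
x=u^{2m}+cv^{2m},\qquad y=(uv)^2,\qquad z=uv(u^{2m}-cv^{2m}),
$$
with the relation $z^2=y(x^2-4cy^m)$. Here, $L=k[s]/(s^2-(-1)^Nc)$, so every $L$ occurs.

\subsection{Type $D_4$}
Since $p\neq2$, the field $k$ has at least three elements, so $M=k[\theta]$ for some $\theta$. Let $\chi$ be the characteristic polynomial of $\theta$. For $w\in M$, let $Q(w)$ be the coefficient of $\theta^2$ in $w^2$. In the coordinates $w_1,w_2,w_3$ of $M\otimes_kk^s\cong(k^s)^3$, Lagrange interpolation gives
$$
Q(w)\,=\,\sum_i w_i^2/\chi'(\theta_i).
$$
So, $Q$ is non-degenerate. It is isotropic because $Q(1)=0$. Hence, the cone $Q=0$ is $\Aff^2_k/\{\pm1\}$, equivariantly for a double cover $\SL_{2,k}\to\SO(Q)$.

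The group scheme of all $\epsilon\in M$ with $\epsilon^2=1$ and $\Nm(\epsilon)=1$ embeds into $\SO(Q)$ by multiplication. Let $G\subset\SL_{2,k}$ be its preimage, which is \'etale of order $8$. Over $k^s$, the invariants are generated by the $w_i^2$ and by $w_1w_2w_3$. On the cone, we can write $w^2=x-\theta y$. So, the invariants over $k$ are generated by $x$, $y$, and $z=\Nm(w)$, with the relation $z^2=\Nm(x-\theta y)$. This is the form of $D_4$ attached to $M$.

\subsection{Types $E_6$, $E_7$, and $E_8$}
Let $p\neq2,3$ and $c\in k^\times$. The forms
\begin{gather*}
x=u^8+14cu^4v^4+c^2v^8,\qquad y=uv(u^4-cv^4),\\
z=u^{12}-33cu^8v^4-33c^2u^4v^8+c^3v^{12}
\end{gather*}
satisfy $z^2+108cy^4=x^3$. For $c=1$, they are Klein's generators for the invariants of the binary tetrahedral group, see \cite[\S6]{LS}. Replacing $v$ by $c^{1/4}v$ shows that, for every $c$, they generate the invariants of a conjugate subgroup $H\subset\SL_2(k^s)$. By Galois theory, $H$ consists of all matrices that fix $x,y,z$. So, it is Galois stable and descends to a subgroup scheme $G\subset\SL_{2,k}$. Here, $L=k[s]/(s^2+108c)$, so every $L$ occurs.

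Finally, \eqref{tab:f} contains only one equation for each of $E_7$ and $E_8$. It therefore suffices to know that the binary octahedral and icosahedral subgroups have models in $\SL_{2,k}$ over every field of the permitted characteristics. This is \cite[Theorem 1.2]{LS}.\qed

\end{document}
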